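\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Rm}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Anisotropic inverse diffusion with minimal redundancy]{Anisotropic inverse diffusion with minimal redundant internal information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35R30; Secondary: 35J15, 35N10, 14P10}
\keywords{Inverse conductivity, hybrid methods, power densities, anisotropic tensors, compatibility conditions, random illuminations}

\begin{document}

\begin{abstract}
We study the determination of a conductivity tensor $\gamma(x)$ in dimension $n\ge3$ from the power densities $H_{ij}=\gamma\nabla u_i\cdot\nabla u_j$ of $m$ solutions of $\nabla\cdot\gamma\nabla u=0$. We show that $m=n+1$ is the exact threshold for local determination.

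For every smooth $\gamma$ and almost every choice of $n+1$ boundary conditions, the power densities on any connected open set determine $\gamma$ there, up to a constant factor, among all measurable uniformly elliptic tensors. The boundary conditions may be supported in any open part of the boundary. The same conclusion holds for generic $\gamma$ and every choice of $n+1$ boundary conditions that are independent modulo constants. No rank condition on the solutions is assumed. For random conditions on the whole boundary, the inversion is globally H\"older stable with every exponent less than one. With $n$ solutions, local determination fails.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Acousto-electric imaging drives currents through a body while an ultrasound wave perturbs its conductivity. The resulting boundary signals give access to the electrical power dissipated at each interior point \cite{ABCTF,CFGK}. This interior information is the source of the high resolution of the method. In fibrous tissue the conductivity is a tensor. Boundary data alone determine such a tensor at best up to a change of variables, and one hopes that interior data remove this ambiguity with few experiments.

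In mathematical terms, we wish to recover a positive definite matrix field $\gamma$ from the functionals $H_{ij}=\gamma\nabla u_i\cdot\nabla u_j$, $1\le i,j\le m$, where the $u_i$ solve the conductivity equation with boundary conditions $g_i$, called illuminations. Two questions come first: how many illuminations are needed, and how can they be chosen without knowing $\gamma$?

Scalar conductivities were reconstructed in \cite{CFGK} for $n=2$, in \cite{BBMT} for $n=3$, and by Monard and Bal \cite{MB1} in all dimensions, from solutions whose gradients span $\Rm^n$ at each point. The last section of \cite{MB1} suggests that the compatibility conditions of the redundant data may determine the unknowns algebraically. Tensors were treated in \cite{MB2,MB3}. There, additional solutions are expanded in a frame of $n$ gradients. Each gives linear constraints on the anisotropy, and enough of them are used for the constraints to have maximal rank. In dimension three, Monard and Rim \cite{MR} use five solutions under such rank conditions, and more solutions when these fail. Bal, Guo and Monard \cite{BGM} showed that the linearized problem can be elliptic and injective with fewer measurements than these procedures require. Rank conditions are difficult to guarantee when $n\ge3$: even critical points cannot be excluded by an illumination fixed in advance \cite{ABD}. They can be enforced with sufficiently many generic or random illuminations \cite{AC,A}.

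This paper has two objectives. The first is to find the least number of illuminations for the nonlinear anisotropic problem. We prove that $n+1$ suffice, so four in dimension three, with H\"older stability and with no hypothesis on the Jacobian. This is the number used in \cite{BBMT,MB1} to reconstruct a \emph{scalar} coefficient in odd dimensions. As in \cite{MB3}, the determination is local, and for local determination $n$ illuminations are too few. The illuminations need not be adapted to $\gamma$: random ones work for every smooth tensor, and arbitrary independent ones work for a generic tensor. The second objective is to remove all regularity assumptions on the competing tensor. This is of interest because bounded measurable conductivities are not determined by complete boundary data \cite{OAI,CJLT}.

With one additional solution, the linear constraints of \cite{MB3} are too few. We use instead the compatibility conditions of all orders. Counting dimensions shows that the Taylor polynomials of solutions that admit a second tensor form a null set. This type of count goes back to Tougeron and Gromov \cite{T,G}. A separate argument shows that a measurable competitor is smooth near almost every point. It is related to Allard's constancy lemma \cite{All} and to maps of bounded length distortion \cite{MV}. The linear relation between the gradients is taken from \cite{MB2,MB3}, the use of random illuminations from \cite{A}, and the passage from linearized to nonlinear stability by interpolation from \cite{SU}.

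Section \ref{sec:results} states the results. Section \ref{sec:reduced} eliminates the tensor and proves the regularity of competitors. The compatibility conditions are analyzed in section \ref{sec:comp}. Uniqueness is proved in section \ref{sec:unique} and stability in section \ref{sec:stab}. Section \ref{sec:fewer} treats the case $m\le n$.

\section{Statement of the main results}\label{sec:results}

Let $X\subset\Rm^n$, $n\ge3$, be a bounded connected open set with smooth boundary. Let $\C$ be the set of symmetric positive definite matrix fields in $C^\infty(\overline X)$, with the $C^\infty$ topology. For $\gamma\in\C$ and $g_i\in C^\infty(\partial X)$, let $u=(u_1,\dots,u_m)$ solve
\begin{equation}\label{eq:cond}
 Lu_i:=\nabla\cdot(\gamma\nabla u_i)=0\quad\text{in }X,\qquad u_i|_{\partial X}=g_i .
\end{equation}
With $Du$ the $m\times n$ Jacobian matrix, the data are
\[
 H=Du\,\gamma\,Du^T,\qquad H_{ij}=\gamma\nabla u_i\cdot\nabla u_j .
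\]

A \emph{competitor} on an open set $\Omega\subset X$ is a pair $(\gamma',u')$ with the following properties. The field $\gamma'$ is measurable, symmetric and positive definite, and $\gamma'$ and its inverse are locally bounded. The map $u'\in H^1_{\rm loc}(\Omega;\Rm^m)$ satisfies
\[
 \nabla\cdot(\gamma'\nabla u_i')=0,\qquad Du'\,\gamma'\,Du'^T=H\quad\text{in }\Omega .
\]
No boundary condition is imposed. We call $(\gamma,u)$ \emph{rigid} if every competitor on every connected open $\Omega\subset X$ has the form
\begin{equation}\label{eq:trivial}
 \gamma'=c^{-2}\gamma,\qquad u'=cu+b,\qquad c\in\Rm\setminus\{0\},\quad b\in\Rm^m .
\end{equation}
These pairs are always competitors. If $\Omega=X$ and $u_1'$ has the same nonconstant trace as $u_1$, then $c=1$. Rigidity thus implies that the illuminations and $H$ determine $\gamma$ among all bounded measurable uniformly elliptic tensors.

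Let $\Gamma\subset\partial X$ be open and nonempty. Fix $f_k\in C_c^\infty(\Gamma)$ whose span is dense in $C_c^\infty(\Gamma)$ for the topology of $C^\infty(\partial X)$, and such that $\sum_k\|f_k\|_{C^l}<\infty$ for every $l$. A \emph{random illumination on $\Gamma$} is a series $\sum_k\omega_kf_k$ with independent standard Gaussian coefficients. Its law does not depend on $\gamma$.

\begin{theorem}[Every conductivity]\label{thm:random}
Let $\gamma\in\C$, and let $g_1,\dots,g_{n+1}$ be independent random illuminations on $\Gamma$. Then $(\gamma,u)$ is almost surely rigid.
\end{theorem}

\begin{theorem}[Every choice of illuminations]\label{thm:generic}
Let $g_1,\dots,g_{n+1}\in C^\infty(\partial X)$ be linearly independent modulo constants. Then $(\gamma,u)$ is rigid for all $\gamma$ in a dense $G_\delta$ subset of $\C$.
\end{theorem}

\begin{theorem}[Global stability]\label{thm:stab}
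In Theorem \ref{thm:random}, let $\Gamma=\partial X$. Almost surely, the following holds. Let $0<\theta<1$, and let $\mathcal K\subset\C$ be bounded in $C^\infty(\overline X)$ and uniformly elliptic. Then there is $C$ such that
\[
 \|\gamma-\gamma'\|_{L^\infty(X)}\le C\,\|H-H'\|_{L^1(X)}^{\theta},\qquad \gamma'\in\mathcal K,
\]
where $H'$ is generated by $\gamma'$ with the same illuminations.
\end{theorem}

\begin{theorem}[Optimality of $n+1$]\label{thm:sharp}\leavevmode
\begin{itemize}
\item[(i)] If $m<n$, then for every $\gamma\in\C$ and all illuminations there is $\gamma'\ne\gamma$ in $\C$ with the same solutions and the same $H$.
\item[(ii)] Let $m=n$, let $\gamma\in\C$ be real analytic in $X$, and let the $g_i$ be independent random illuminations. Almost surely, near almost every $x\in X$ there is an analytic competitor for which $\gamma'(x)$ is not a multiple of $\gamma(x)$. In particular, $(\gamma,u)$ is not rigid.
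\item[(iii)] If $m=n$, $\gamma=I$ and $g_i=x_i$, then infinitely many $\gamma'\in\C$ give the same $H$ for these illuminations.
\end{itemize}
\end{theorem}

From now on $m=n+1$, except in section \ref{sec:fewer}. The proofs rest on the following three statements.

\medskip
\noindent\underline{The reduced system.}
Write $u=(y,\varphi)$ with $y=(u_1,\dots,u_n)$. Where $Dy$ is invertible, set
\[
 G=(H_{ij})_{1\le i,j\le n}=Dy\,\gamma\,Dy^T,\qquad p=G^{-1}(H_{i,n+1})_{1\le i\le n}=Dy^{-T}\nabla\varphi .
\]
Both $G$ and $p$ are known from the data. A point is \emph{nondegenerate} if $Dy$ and $Dp$ are invertible there.

\begin{lemma}\label{lem:reduced}
Let $(\gamma',u')$, with $u'=(v,\varphi')$, be a competitor on an open set where $Dy$ is invertible. Then $u'$ is locally Lipschitz, $Dv^{-1}$ is locally bounded,
\begin{equation}\label{eq:recover}
 \gamma'=Dv^{-1}G\,Dv^{-T},\qquad \nabla\varphi'=Dv^Tp,
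\end{equation}
and, with the divergence taken column by column,
\begin{equation}\label{eq:red}
 Dp^TDv\ \text{ is symmetric},\qquad \nabla\cdot(Dv^{-1}G)=0,\qquad \tr(Dp\,Dv^{-1}G)=0 .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:regular}
Every competitor is smooth in a neighborhood of almost every nondegenerate point of its domain.
\end{lemma}

\medskip
\noindent\underline{Determination at a point.}
Place the point at the origin. Write $j^kf$ for the Taylor polynomial of degree $k$ of $f$, and $f^{(k)}$ for its homogeneous part of degree $k$. Let $\J_k$ be the space of polynomials $f$ of degree at most $k$ such that $j^{k-2}(Lf)=0$. It depends only on $j^{k-1}\gamma$. As coordinates on $\J_k$ we use the coefficients of the monomials of degree at most one in $x_n$. The equation determines the other coefficients recursively, as rational functions of these and of $j^{k-1}\gamma$.

For an integer $K$, a \emph{state} is a pair $z=(j^K\gamma,j^{K+1}u)$ with $\gamma(0)>0$ and $j^{K+1}u\in\J_{K+1}^{\,n+1}$. In the above coordinates the states form an open semialgebraic subset of a Euclidean space. The \emph{fibers} of a set of states are obtained by fixing $j^K\gamma$. We write $z(x)$ for the state of $(\gamma,u)$ at $x$.

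For a perturbation $d=(j^K\dot\gamma,j^{K+1}\dot u)$ with $\dot\gamma$ symmetric, put $\kappa=\frac1n\tr(\gamma^{-1}\dot\gamma)$ and
\begin{align*}
 M(z)d&=\Big(j^{K-1}\nabla\cdot(\gamma\nabla\dot u_i+\dot\gamma\nabla u_i),\ \
 j^K\big(Du\,\dot\gamma\,Du^T+D\dot u\,\gamma\,Du^T+Du\,\gamma\,D\dot u^T\big)\Big),\\
 \Lambda(z)d&=\big(\dot\gamma-\kappa\gamma,\ \ D\dot u+\tfrac12\kappa\,Du\big)(0).
\end{align*}
Here $M$ is the linearized problem, and $\Lambda$ measures the deviation from \eqref{eq:trivial}.

\begin{proposition}\label{prop:point}
There are $K=K(n)$ and a semialgebraic set $\B$ of states, all of whose fibers have Lebesgue measure zero, such that for $z\notin\B$:
\begin{itemize}
\item[(a)] the origin is nondegenerate;
\item[(b)] every smooth competitor near the origin satisfies $Du'(0)=c\,Du(0)$ and $\gamma'(0)=c^{-2}\gamma(0)$ for some $c\ne0$;
\item[(c)] $M(z)d=0$ implies $\Lambda(z)d=0$.
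\end{itemize}
\end{proposition}

\begin{remark}
The proof of (b) uses only finitely many derivatives of $H$ at the point. Thus $\gamma(x)$ is obtained, up to scale, by solving a system of polynomial equations built from the data at $x$. This is an algebraic inversion of the kind anticipated in \cite[Section 6]{MB1}.
\end{remark}

\section{The reduced system and proofs of Lemmas \ref{lem:reduced} and \ref{lem:regular}}\label{sec:reduced}

\begin{proof}[Proof of Lemma \ref{lem:reduced}]
The diagonal of $H$ bounds $Du'$. The relation $Dv\,\gamma'Dv^T=G$ bounds $Dv^{-1}$ and gives the first formula in \eqref{eq:recover}. The last column of $H$ gives $Dv\,\gamma'\nabla\varphi'=Gp$, which is the second.

Applying the exterior derivative to $d\varphi'=\sum_ip_i\,dv_i$ gives the symmetry in \eqref{eq:red}. The columns of $Dv^{-1}G$ are the currents $J_i=\gamma'\nabla v_i$, which are divergence free. Finally, $\gamma'\nabla\varphi'=\sum_ip_iJ_i$ is divergence free, so $\sum_i\nabla p_i\cdot J_i=0$.
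\end{proof}

We need one topological result. Let $v$ be a continuous, open map with discrete fibers from a domain of $\Rm^n$ into $\Rm^n$. By the theorem of Chernavskii and V\"ais\"al\"a \cite{C,V}, $v$ is either sense-preserving or sense-reversing. Such a map is a local homeomorphism at each point where its local index is $\pm1$; see \cite[Section I.4]{R}. This includes every point at which $v$ has an invertible differential.

\begin{proof}[Proof of Lemma \ref{lem:regular}]
We work in a small ball of nondegenerate points, on which $p$ is a diffeomorphism. The columns $F_j$ of $Dv^{-1}=(Dv^{-1}G)G^{-1}$ are bounded. They have bounded divergence by \eqref{eq:red}, since $G$ is smooth.

For a bounded function $\chi$ with compact support, the image of the measure $\chi\,dx$ under $v$ has density
\[
 m_\chi(\eta)=\sum_{v(x)=\eta}\frac{\chi(x)}{|\det Dv(x)|}
\]
by the area formula. For smooth $f$ we have $(\partial_jf)\circ v=F_j\cdot\nabla(f\circ v)$. Integrating by parts gives, for smooth $\chi$,
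\begin{equation}\label{eq:push}
 \partial_jm_\chi=m_{\nabla\cdot(\chi F_j)} .
\end{equation}

\emph{Step 1: the fibers are discrete.}
Let $0\le\chi\le1$ be a cutoff supported in a closed ball $D$, and let $k=n+1$. By \eqref{eq:push} and H\"older's inequality on each fiber,
\[
 |\nabla m_{\chi^k}|\le C\,m_{\chi^{k-1}}\le C\,m_{\chi^k}^{(k-1)/k}\,m_{1_D}^{1/k}.
\]
Since $m_{1_D}\in L^1$, the functions $(m_{\chi^k}+\ep)^{1/k}$ have gradients bounded in $L^k$ uniformly in $\ep$. As $k>n$, Morrey's inequality shows that $m_{\chi^k}$ is bounded. Thus, within an open set where $\chi=1$, the preimage of a ball of radius $r$ has volume at most $Cr^n$. Since $v$ is Lipschitz, each preimage of the center contributes a ball of radius comparable to $r$, and these balls are disjoint for small $r$. The number of such preimages is therefore bounded.

\emph{Step 2: the map is open.}
Fix $x_0$. By Step 1 there are arbitrarily small closed balls $D$ centered at $x_0$ with $v(x_0)\notin v(\partial D)$. Let $V$ be an open ball centered at $v(x_0)$ and disjoint from $v(\partial D)$. For test functions supported in $V$, integration by parts over $D$ produces no boundary term. Hence, for smooth $\psi$,
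\begin{equation}\label{eq:pushD}
 |\nabla m_{\psi1_D}|\le C\|\psi\|_{C^1}\,m_{1_D}\quad\text{in }V .
\end{equation}
Take $\psi=1$. The function $m_{1_D}$ is not identically zero in $V$, so it is positive and has a Lipschitz logarithm. The compact set $v(D)$ then contains almost every point of $V$, hence all of $V$. So $v$ is open.

\emph{Step 3: smoothness.}
By Rademacher's theorem and the result recalled above, $v$ is a local homeomorphism at almost every $x_0$. Take $D$ on which $v$ is injective. The $i$th component of $v^{-1}$ on $V$ is $m_{x_i1_D}/m_{1_D}$, which is Lipschitz by \eqref{eq:pushD}.

Put $\Phi=\varphi'\circ v^{-1}$. By \eqref{eq:recover}, $\nabla\Phi=p\circ v^{-1}$, so $\Phi\in C^{1,1}$. The last equation in \eqref{eq:red} becomes
\[
 (G\circ p^{-1})(\nabla\Phi):\nabla^2\Phi=0\quad\text{a.e.}
\]
This is an elliptic equation with Lipschitz coefficients. Schauder theory \cite[Theorem 9.19]{GT} gives $\Phi\in C^{2,\alpha}$ and then, by iteration, $\Phi\in C^\infty$. Therefore $v^{-1}=p^{-1}\circ\nabla\Phi$ is smooth and bi-Lipschitz. It follows that $v$, $\varphi'$ and $\gamma'$ are smooth near $x_0$.
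\end{proof}

\section{The compatibility conditions and proof of Proposition \ref{prop:point}}\label{sec:comp}

We use the following facts from \cite{BCR}. Projections of semialgebraic sets are semialgebraic and do not increase dimension. If all fibers of a semialgebraic map have dimension at most $l$, then the dimension of the source exceeds that of the target by at most $l$.

\subsection{Normalization and conformal competitors}\label{sec:conformal}

Suppose that $Dy(0)$ is invertible. After a linear change of $x$, and multiplication of $y$ and $v$ by the same constant matrix, we may assume that
\[
 \gamma(0)=Dy(0)=G(0)=I .
\]
Set $T=Dv(0)$ and
\[
 Z=Dp(0)=\nabla^2\varphi(0)-\sum_ip_i(0)\nabla^2y_i(0).
\]
The matrix $Z$ is symmetric. At the origin, \eqref{eq:red} gives
\begin{equation}\label{eq:zero}
 ZT=T^TZ,\qquad \tr(ZT^{-1})=0,\qquad \tr Z=0,
\end{equation}
the last relation being the case $v=y$.

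Let $\B_0$ be the set of states for which $Dy(0)$ is singular or the following condition fails:
\begin{equation}\label{eq:eig}
 \begin{gathered}
 \text{the eigenvalues of $Z$ are distinct,}\\
 \text{and no proper nonempty subset of them has sum zero.}
 \end{gathered}
\end{equation}
The set $\B_0$ is semialgebraic. Its fibers are null, because varying $\varphi^{(2)}$ changes $Z$ by an arbitrary symmetric traceless matrix. Under \eqref{eq:eig}, $Z$ is invertible. Since $n\ge3$, no two of its eigenvalues are opposite, so $Z^2$ has simple spectrum.

\begin{lemma}\label{lem:conformal}
Assume \eqref{eq:zero} and \eqref{eq:eig}. If $T^{-1}T^{-T}$ is a multiple of $I$, then so is $T$. Similarly, if $Z\dot T$ is symmetric and $\dot T+\dot T^T$ is a multiple of $I$, then so is $\dot T$.
\end{lemma}

\begin{proof}
Write $T=cR$ with $R$ orthogonal. Since $ZR$ is symmetric, $(ZR)^2=ZRR^TZ=Z^2$. Thus $ZR$ commutes with $Z^2$ and is diagonal in an eigenbasis of $Z$. So $R$ is diagonal there, with entries $\pm1$. By \eqref{eq:zero}, the eigenvalues of $Z$ that correspond to the sign $-1$ have sum zero. Hence $R=\pm I$.

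For the second claim, the antisymmetric part $S$ of $\dot T$ satisfies $ZS+SZ=0$. No two eigenvalues of $Z$ are opposite, so $S=0$.
\end{proof}

It remains to exclude competitors for which $\gamma'(0)$ is not a multiple of $\gamma(0)$.

\subsection{Non-conformal competitors}

Let $\pi_k$ be the dimension of the space of homogeneous polynomials of degree $k$. Let $\nu_k=\pi_k-\pi_{k-2}$ be the dimension of its harmonic subspace. Then $\nu_k\ge ck^{n-2}$ and
\begin{equation}\label{eq:dimJ}
 \dim\J_K^{\,n+1}=(n+1)\sum_{k\le K}\nu_k .
\end{equation}

Let $P_1,P_2$ be coprime real homogeneous polynomials of degrees $i,j$. For the inner product $(f,g)\mapsto f(\partial)g$, the common kernel of $P_1(\partial)$ and $P_2(\partial)$ in degree $k$ is the orthogonal complement of the ideal $(P_1,P_2)$. Its dimension is therefore
\begin{equation}\label{eq:koszul}
 \pi_k-\pi_{k-i}-\pi_{k-j}+\pi_{k-i-j}=O(k^{n-3}).
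\end{equation}
A definite quadratic form is irreducible over $\Rm$. It is coprime to any product of nonzero quadratic forms none of which is proportional to it.

Fix the Taylor polynomial of $\gamma$. For $k\ge2$, let $\Z_k$ be the set of pairs $(j^ku,j^{k-1}v)$, with $j^ku\in\J_k^{\,n+1}$, such that:
\begin{itemize}
\item $Dy(0)$, $Dp(0)$ and $Dv(0)$ are invertible;
\item the first and third equations in \eqref{eq:red} hold through degree $k-2$, and the second holds through degree $k-3$;
\item $(Dv^{-1}G\,Dv^{-T})(0)$ is not a multiple of $\gamma(0)$.
\end{itemize}
Here $G$ and $p$ are computed from $\gamma$ and $u$. These conditions involve only $j^{k-1}\gamma$, $j^ku$ and $j^{k-1}v$, and they are semialgebraic in all three.

\begin{lemma}\label{lem:count}
For $k\ge3$, the fibers of the truncation $\Z_k\to\Z_{k-1}$ have dimension at most $n\nu_k+Ck^{n-3}$, where $C$ depends only on $n$.
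\end{lemma}

\begin{proof}
Fix a point of $\Z_{k-1}$ and normalize as in section \ref{sec:conformal}. The new unknowns are $u^{(k)}$ and $v^{(k-1)}$. In the new equations coming from \eqref{eq:red}, they enter only through the parts of degree $k-2\ge1$ of $Dp$ and $Dv$. So these equations are affine in the new unknowns.

Consider the difference of two points in the fiber. The differences of $y^{(k)}$ and $\varphi^{(k)}$ are harmonic polynomials $a=(a_1,\dots,a_n)$ and $b+p(0)\cdot a$, where $b$ is harmonic. The corresponding difference of $p^{(k-1)}$ is $\nabla b$. Let $\xi$ be the difference of $v^{(k-1)}$. We examine the three equations in turn.

The first says that $\nabla^2b\,T+Z\,D\xi$ is symmetric. Equivalently,
\begin{equation}\label{eq:beta}
 T^T\nabla b-Z\xi=\nabla\beta
\end{equation}
for a homogeneous polynomial $\beta$ of degree $k$. In particular, $b$ and $\beta$ determine $\xi$.

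The third reads $\tr(\nabla^2b\,T^{-1})=\tr(ZT^{-1}D\xi\,T^{-1})$. We have $ZT^{-1}=T^{-T}Z$ by \eqref{eq:zero}, and $Z\,D\xi=T^T\nabla^2b-\nabla^2\beta$ by \eqref{eq:beta}. The terms in $b$ cancel, and we obtain
\begin{equation}\label{eq:sym1}
 B(\partial)\beta=0,\qquad B(\zeta):=T^{-1}T^{-T}\zeta\cdot\zeta .
\end{equation}

The second reads $\nabla\cdot(T^{-1}D\xi\,T^{-1})=0$, that is, $\nabla\big(\nabla\cdot(T^{-1}\xi)\big)=0$. By homogeneity, $\nabla\cdot(T^{-1}\xi)=0$. Since $(ZT)^{-1}T^T=Z^{-1}$, equation \eqref{eq:beta} gives $T^{-1}\xi=Z^{-1}\nabla b-(ZT)^{-1}\nabla\beta$. Hence
\begin{equation}\label{eq:sym2}
 Q(\partial)b=Q'(\partial)\beta,\qquad Q(\zeta):=Z^{-1}\zeta\cdot\zeta,\quad Q'(\zeta):=(ZT)^{-1}\zeta\cdot\zeta .
\end{equation}

The form $B$ is positive definite. By the definition of $\Z_{k-1}$ it is not proportional to $|\zeta|^2$. The forms $Q$ and $Q'$ are indefinite, because \eqref{eq:zero} gives $\tr Z=0$ and $\tr(T^{-1}T^{-T}ZT)=\tr(T^{-1}Z)=0$.

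Equations \eqref{eq:sym1} and \eqref{eq:sym2} imply
\[
 \Delta b=0,\qquad (BQ)(\partial)b=0 .
\]
As $|\zeta|^2$ and $BQ$ are coprime, \eqref{eq:koszul} confines $b$ to a space of dimension $O(k^{n-3})$. Given $b$, the polynomial $\beta$ is determined modulo the common kernel of $B(\partial)$ and $Q'(\partial)$, which also has dimension $O(k^{n-3})$. Finally, $a$ ranges over a space of dimension $n\nu_k$.
\end{proof}

The dimension of $\Z_2$ is bounded in terms of $n$. Comparing Lemma \ref{lem:count} with \eqref{eq:dimJ}, we find
\begin{equation}\label{eq:gap}
 \dim\J_K^{\,n+1}-\dim\Z_K\ge\sum_{k=3}^K\big(\nu_k-Ck^{n-3}\big)-C'>0
\end{equation}
for $K$ large, depending only on $n$. So the projection of $\Z_K$ to $\J_K^{\,n+1}$ is a null set.

\subsection{The linearized problem}

Keep $G$ and $p$ fixed and linearize \eqref{eq:red} at $v=y$ in the direction $\dot v$. Define $\dot\Z_k$ in the same way as $\Z_k$, using the linearized equations and pairs $(j^ku,j^{k-1}\dot v)$. We require that the origin be nondegenerate and that the variation of $(Dv^{-1}G\,Dv^{-T})(0)$ not be a multiple of $\gamma(0)$. After normalization this variation is $-(\dot T+\dot T^T)$, where $\dot T=D\dot v(0)$.

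Lemma \ref{lem:count} also holds for $\dot\Z_k$. Indeed, let $\xi$ now be the difference of $\dot v^{(k-1)}$. The three equations give
\[
 \dot T^T\nabla b-Z\xi=\nabla\beta,\qquad \nabla\cdot\xi=0,\qquad \tr(\nabla^2b\,\dot T)+\tr(Z\,D\xi)=0 .
\]
With $\dot B(\zeta)=(\dot T+\dot T^T)\zeta\cdot\zeta$, they imply
\[
 Q(\partial)\beta=\tr(Z^{-1}\dot T^T\nabla^2b),\qquad \Delta\beta=\dot B(\partial)b .
\]
Applying $\Delta$ to the first of these gives $(Q\dot B)(\partial)b=0$. The polynomial $|\zeta|^2$ is coprime to $Q\dot B$ and to $Q$. So \eqref{eq:koszul} bounds the freedom in $b$ and in $\beta$ as before, and \eqref{eq:gap} holds for $\dot\Z_K$.

\begin{proof}[Proof of Proposition \ref{prop:point}]
Fix $K$ such that \eqref{eq:gap} holds for both $\Z_K$ and $\dot\Z_K$. Let $\B$ be the union of $\B_0$ and the set of states for which $j^Ku$ lies in the projection of $\Z_K$ or of $\dot\Z_K$. This set is semialgebraic and has null fibers. Part (a) follows from \eqref{eq:eig}.

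A smooth competitor satisfies \eqref{eq:red}. Since $(j^Ku,j^{K-1}v)\notin\Z_K$, the matrix $\gamma'(0)$ is a multiple of $\gamma(0)$. Lemma \ref{lem:conformal} gives $T=cI$, and \eqref{eq:recover} gives (b).

If $M(z)d=0$, then $(\gamma+t\dot\gamma,u+t\dot u)$ is a competitor modulo $t^2$, through the degrees retained in $M$. The derivation of \eqref{eq:recover} and \eqref{eq:red} uses only algebra and differentiation. Hence $\dot v=(\dot u_1,\dots,\dot u_n)$ satisfies the linearized equations through the degrees required in $\dot\Z_K$, and $\dot\gamma(0)=-(\dot T+\dot T^T)$. Since $z\notin\B$, this matrix equals $\kappa(0)I$. Lemma \ref{lem:conformal} gives $\dot T=-\frac12\kappa(0)I$. The linearization of $\nabla\varphi'=Dv^Tp$ then gives (c).
\end{proof}

\section{Uniqueness}\label{sec:unique}

\subsection{From points to open sets}

\begin{lemma}\label{lem:rigid}
If $z(x)\notin\B$ for almost every $x\in X$, then $(\gamma,u)$ is rigid.
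\end{lemma}

\begin{proof}
Take a competitor on a connected open set $\Omega$. By Lemma \ref{lem:regular} and Proposition \ref{prop:point},
\[
 Du'=c(x)\,Du,\qquad \gamma'=c(x)^{-2}\gamma\qquad\text{a.e. in }\Omega .
\]
The functions $c$ and $1/c$ are measurable and locally bounded.

Near a point where $\nabla u_1\ne0$, use $u_1$ as a coordinate. The form $c\,du_1$ is closed, so $c$ depends only on $u_1$. The fields $\gamma\nabla u_1$ and $c^{-1}\gamma\nabla u_1$ are both divergence free, so $\gamma\nabla u_1\cdot\nabla(1/c)=0$ in the sense of distributions. Hence $c$ is locally constant off the critical set of $u_1$.

The critical set of a nonconstant solution with smooth coefficients has locally finite $(n-2)$-dimensional Hausdorff measure \cite{HHHN}. It therefore does not disconnect $\Omega$, and $c$ is constant.
\end{proof}

\subsection{Random illuminations}

Let $P$ be a distribution supported at $x\in X$, of order at most $K+1$. Let $w_P$ be the solution of $Lw_P=P$ with $w_P|_{\partial X}=0$. It is smooth on $\overline X\setminus\{x\}$. We will use the following fact:
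\begin{equation}\label{eq:dual}
 \text{if $w_P=0$ in $X\setminus\{x\}$, then $P$ annihilates $\J_{K+1}$.}
\end{equation}
Indeed, $w_P$ is then supported at $x$, and has order at most $K-1$ because $L$ is elliptic. So $\langle P,f\rangle=\langle w_P,Lf\rangle=0$ for $f\in\J_{K+1}$.

The next lemma is a standard form of the Runge property.

\begin{lemma}\label{lem:runge}
Let $u$ be the solution generated by a random illumination on $\Gamma$. For $x\in X$, $j^{K+1}u(x)$ is a nondegenerate Gaussian vector in $\J_{K+1}$. If $\Gamma=\partial X$, this holds for all $x\in\overline X$, and the densities are uniformly bounded.
\end{lemma}

\begin{proof}
It suffices to show that the solutions with traces in $C_c^\infty(\Gamma)$ realize every element of $\J_{K+1}$. If $P$ annihilates all these solutions, Green's formula shows that $w_P$ has zero Cauchy data on $\Gamma$. By unique continuation $w_P=0$ in $X\setminus\{x\}$, and \eqref{eq:dual} applies.

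If $\Gamma=\partial X$ and $x\in\partial X$, extend $\gamma$ to a larger domain and restrict the solutions there to $X$. The covariance matrix is then positive definite and continuous on $\overline X$, which gives the uniform bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
For each $x\in X$, Lemma \ref{lem:runge} and Proposition \ref{prop:point} show that $z(x)\notin\B$ almost surely. By Fubini's theorem, the hypothesis of Lemma \ref{lem:rigid} holds almost surely.
\end{proof}

\subsection{Fixed illuminations}

Fix $g_1,\dots,g_{n+1}$ as in Theorem \ref{thm:generic}. The set $\B$ is semialgebraic and null, so it lies in the zero set of a nonzero polynomial $\Theta$. Put $f(\gamma,x)=\Theta(z(x))$. This function is continuous on $\C\times X$. It is real analytic along finite dimensional affine families in $\C$, because the solutions depend analytically on the coefficients.

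\begin{lemma}\label{lem:submersion}
For every $x_0\in X$ there is $\gamma\in\C$ with $f(\gamma,x_0)\ne0$.
\end{lemma}

\begin{proof}
Let $\dot\gamma$ be compactly supported in $X\setminus\{x_0\}$, and let $\dot u$ be the resulting variation of $u$. For distributions $P_i$ supported at $x_0$, with $w_i=w_{P_i}$, we have
\begin{equation}\label{eq:var}
 \sum_i\langle P_i,\dot u_i\rangle=\int_X\dot\gamma:\sum_i\nabla u_i\odot\nabla w_i\,dx,
\end{equation}
where $\odot$ is the symmetric product.

\emph{Step 1: a suitable base point.}
Choose $\gamma$ that maximizes the rank of $Du(x_0)$. Suppose this rank is less than $n$. Take nonzero $\mu\in\Rm^{n+1}$ and $e\in\Rm^n$ with $\mu^TDu(x_0)=0$ and $Du(x_0)e=0$, and let $P$ be the derivative along $e$ at $x_0$. By \eqref{eq:dual}, $\nabla w_P$ is nonzero on some open set. The solution $\mu\cdot u$ is nonconstant, so its gradient is nonzero on a dense set. By \eqref{eq:var}, some $\dot\gamma$ gives $\mu^TD\dot u(x_0)e\ne0$. A small perturbation in this direction increases the rank, which is a contradiction.

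So the rank is $n$. For Steps 1 and 2 only, relabel the solutions so that $y$ is a coordinate system near $x_0$. In these coordinates the equation has the form $A:\nabla^2w=0$ with $A>0$. By unique continuation and the independence of the $g_i$, the function $\varphi$ is not affine in $y$. Hence $Z=\nabla_y^2\varphi$ is nonzero at some nearby point. Push $\gamma$ forward by a diffeomorphism that moves this point to $x_0$ and is the identity near $\partial X$. We may then assume that $Du(x_0)$ has rank $n$ and $Z(x_0)\ne0$. These conditions are open in $\gamma$. After a further small perturbation, $\Theta$ does not vanish identically on the fiber over $j^K\gamma(x_0)$.

\emph{Step 2: the map $\dot\gamma\mapsto j^{K+1}\dot u(x_0)$ is onto $\J_{K+1}^{\,n+1}$.}
Suppose that $(P_i)$ annihilates its range. By \eqref{eq:var}, $\sum_idu_i\odot dw_i=0$ away from $x_0$. In the coordinates $y$, put $w=w_{n+1}$ and $V_j=w_j+w\,\partial_j\varphi$. The identity becomes
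\begin{equation}\label{eq:killing}
 \partial_kV_j+\partial_jV_k=2wZ_{jk}.
\end{equation}
Thus $w$ satisfies $A:\nabla^2w=0$ and the Saint-Venant equations
\[
 \partial_k\partial_l(wZ_{ij})+\partial_i\partial_j(wZ_{kl})-\partial_j\partial_l(wZ_{ik})-\partial_i\partial_k(wZ_{jl})=0 .
\]

The principal symbols of these equations have no common zero $\zeta\in\mathbb C^n\setminus\{0\}$ at $x_0$. At such a zero we would have $A\zeta\cdot\zeta=0$ and $Z=\zeta\odot\eta$ for some $\eta\in\mathbb C^n$. The relation $A:Z=0$ would give $A\zeta\cdot\eta=0$, and hence $\tr(ZAZA)=0$. This is impossible for real $Z\ne0$ and $A>0$.

By the Nullstellensatz, the symbols generate all homogeneous polynomials of some degree $l\ge2$ at $x_0$, and therefore also at nearby points. Differentiating the equations, we express each derivative of $w$ of order $l$ as a linear combination of lower derivatives, with coefficients smooth across $x_0$. Gronwall's inequality along rays shows that $w$ and $\nabla w$ are bounded near $x_0$. By \eqref{eq:killing}, the second derivatives of $V$ are combinations of first derivatives of $wZ$. So $V$, and hence every $w_i$, is bounded near $x_0$.

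An isolated singularity of a bounded solution is removable. Since $w_i|_{\partial X}=0$, it follows that $w_i=0$ in $X\setminus\{x_0\}$. By \eqref{eq:dual}, $(P_i)$ annihilates $\J_{K+1}^{\,n+1}$. This proves surjectivity.

By the inverse function theorem, perturbations supported away from $x_0$ move $z(x_0)$ over an open subset of its fiber. The polynomial $\Theta$ is nonzero at some point of this subset.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
The measure of $\{x:f(\gamma,x)=0\}$ is an upper semicontinuous function of $\gamma$. So the set $\mathcal U_\ep\subset\C$ on which it is less than $\ep$ is open.

By Lemma \ref{lem:submersion}, there are $\gamma_1,\dots,\gamma_l\in\C$ such that the union $U$ of the open sets $\{f(\gamma_k,\cdot)\ne0\}$ satisfies $|X\setminus U|<\ep$. Given $\gamma_0\in\C$, consider the convex combinations
\[
 \gamma_t=\gamma_0+\sum_kt_k(\gamma_k-\gamma_0).
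\]
For $x\in U$, the function $t\mapsto f(\gamma_t,x)$ is analytic on the simplex and is nonzero at a vertex. It is therefore nonzero for almost every $t$. By Fubini's theorem, $\gamma_t\in\mathcal U_\ep$ for almost every $t$, and in particular for arbitrarily small $t$. So $\mathcal U_\ep$ is dense.

Baire's theorem and Lemma \ref{lem:rigid} apply to $\bigcap_k\mathcal U_{1/k}$.
\end{proof}

\section{Stability}\label{sec:stab}

We first make Proposition \ref{prop:point}(c) quantitative. Let $\mathcal S_R$ be the compact set of states with $|z|\le R$ and $\gamma(0)\ge R^{-1}I$.

\begin{lemma}\label{lem:quant}
For every $R$ there is $N$ with the following property. For all small $r>0$, the set of states $z\in\mathcal S_R$ for which the inequality
\begin{equation}\label{eq:quant}
 |\Lambda(z)d|\le r|d|+r^{-N}|M(z)d|\qquad\text{for all }d
\end{equation}
fails has fibers of measure at most $r^{n+1}$.
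\end{lemma}

\begin{proof}
Let $\mathcal E(r,\ep)$ be the set of $z\in\mathcal S_R$ for which some unit vector $d$ satisfies $|\Lambda(z)d|\ge r$ and $|M(z)d|\le\ep$. These sets are compact and form a semialgebraic family. Let $\rho(r,\ep)$ be the supremum of the radii of the balls contained in a fiber of $\mathcal E(r,\ep)$, with $\rho=0$ if there is no such ball.

For fixed $r>0$, we have $\rho(r,\ep)\to0$ as $\ep\to0$. Otherwise, by compactness, a fiber of $\mathcal E(r,0)\subset\B$ would contain a ball. Therefore
\[
 \ep(r)=\sup\{\ep\in(0,1]:\rho(r,\ep)\le r^{n+2}\}
\]
is a positive semialgebraic function. Such a function exceeds a power $r^{N_0}$ for small $r$ \cite{BCR}.

Each point in a fiber of $\mathcal E(r,r^{N_0})$ is then within $2r^{n+2}$ of the boundary of that fiber. This boundary lies in an algebraic hypersurface of bounded degree. Within a fixed ball, the $s$-neighborhood of such a hypersurface has volume at most $Cs$ \cite{W}. So the fiber has measure at most $Cr^{n+2}$.

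Finally, take $N=N_0+1$. A unit vector that violates \eqref{eq:quant} satisfies $|\Lambda(z)d|>r$ and $|M(z)d|\le Cr^N\le r^{N_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
\emph{Step 1: two almost sure properties.}
For each dyadic $r$, fix an $r$-net $X_r$ of $\overline X$ with $O(r^{-n})$ points. By Lemmas \ref{lem:runge} and \ref{lem:quant}, the probability that some $x\in X_r$ has $z(x)\in\mathcal S_R$ and violates \eqref{eq:quant} is $O(r)$. Apply the Borel--Cantelli lemma for each integer $R$. Almost surely, there is then $N$ such that \eqref{eq:quant} holds on $X_r$ for all small dyadic $r$.

Almost surely, $Du$ also has rank at least two everywhere in $\overline X$. Indeed, the matrices of rank at most one have codimension $n(n-1)>n$. Suppose that $\|u\|_{C^2}\le R$ and that $Du$ takes such a value. Then at some point of $X_r$ it is within $CRr$ of that set. This has probability $O(r^{n(n-1)-n})$, which tends to zero.

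Fix illuminations with these two properties and for which $(\gamma,u)$ is rigid.

\emph{Step 2: the estimate at each point.}
For $\gamma'\in\mathcal K$, the solutions $u'$ are bounded in $C^\infty(\overline X)$. Put
\[
 \dot\gamma=\gamma'-\gamma,\quad \dot u=u'-u,\quad E=\|\dot\gamma\|_{L^\infty}+\|\dot u\|_{C^1},\quad \ep=\|H-H'\|_{L^1}.
\]
By compactness and rigidity, $\ep$ is bounded below when $E$ is bounded below. So we may assume that $E>0$ is small.

Fix $\delta>0$ with $2-2\delta-2\delta N\ge1+\delta$. Interpolation with the a priori bounds gives
\[
 \|\dot\gamma\|_{C^{K+1}}+\|\dot u\|_{C^{K+2}}\le CE^{1-\delta},\qquad \|H-H'\|_{C^K}\le C\ep^{1-\delta}.
\]
Let $d(x)$ be the Taylor polynomial of $(\dot\gamma,\dot u)$ at $x$. Subtracting the equations for the two conductivities, we find
\[
 |M(z(x))d(x)|\le C(\ep^{1-\delta}+E^{2-2\delta}).
\]
The function $\lambda(x)=\Lambda(z(x))d(x)$ has Lipschitz constant at most $CE^{1-\delta}$. Using \eqref{eq:quant} on $X_r$ with $r$ comparable to $E^{2\delta}$, we obtain
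\begin{equation}\label{eq:lambda}
 \|\lambda\|_{L^\infty}\le C\big(E^{1+\delta}+E^{-2\delta N}\ep^{1-\delta}\big).
\end{equation}

\emph{Step 3: the scale factor.}
The components of $\lambda$ are $\dot\gamma-\kappa\gamma$ and the one-forms $d\dot u_i+\frac12\kappa\,du_i$. The exterior derivatives of these forms are $\frac12d\kappa\wedge du_i$. Since $Du$ has rank at least two, $\|\nabla\kappa\|_{L^\infty}\le C\|\lambda\|_{C^1}$. So $\kappa$ differs from a constant $\kappa_0$ by at most $C\|\lambda\|_{C^1}$, and
\[
 \|D(\dot u+\tfrac12\kappa_0u)\|_{L^\infty}\le C\|\lambda\|_{C^1}.
\]
On $\partial X$ we have $\dot u=0$, while $u$ is nonconstant. Hence $|\kappa_0|\le C\|\lambda\|_{C^1}$. Interpolating once more,
\[
 E\le C\|\lambda\|_{C^1}\le C\|\lambda\|_{L^\infty}^{1-\delta/4}.
\]

We combine this with \eqref{eq:lambda}. Since $1+\delta>(1-\delta/4)^{-1}$, the first term on the right of \eqref{eq:lambda} is absorbed for small $E$. This leaves
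\[
 E^{(1-\delta/4)^{-1}+2\delta N}\le C\ep^{1-\delta}.
\]
Choosing $\delta$ small gives any exponent $\theta<1$.
\end{proof}

\section{Fewer illuminations and discussion}\label{sec:fewer}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(i) On a small ball where the rank of $Du$ is maximal, choose a smooth unit field $e$ in the kernel of $Du$. Let $\chi\ge0$ be a nonzero cutoff supported in this ball. The tensor $\gamma+\chi\,e\otimes e$ has the same currents and the same $H$.

(iii) Let $v$ be any volume preserving diffeomorphism of $X$ that is the identity near $\partial X$. The columns of $Dv^{-1}$ are divergence free by the Piola identity. So $v$ solves the problem for $\gamma'=Dv^{-1}Dv^{-T}$, and $H'=I=H$. Distinct $v$ give distinct $\gamma'$, by uniqueness for the Dirichlet problem.

(ii) The solutions are analytic in $X$. Near a point $x$ where $Du$ is invertible, use the coordinates $y=u-u(x)$. In them the conductivity is $A=H/|\det Du|$, and $\nabla\cdot A=0$. Consider the condition
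\begin{equation}\label{eq:nonchar}
 \det[\partial_1Ae_n,\dots,\partial_{n-1}Ae_n,Ae_n](0)\ne0 .
\end{equation}
It is the nonvanishing of a rational function of $j^2u(x)$, and this function is not identically zero. To see this, normalize so that $\gamma(x)=Du(x)=I$. Adding $s\big(\sum_{i<n}x_i^2-(n-1)x_n^2\big)$ to $u_n^{(2)}$ adds $2sI$ to the block $(\partial_kA^{in}(0))_{i,k<n}$. By Lemma \ref{lem:runge} and Fubini's theorem, \eqref{eq:nonchar} holds almost surely at almost every $x$.

At such a point consider the first order system
\[
 \det Dw=\rho,\qquad \nabla\cdot\big(\rho\,A(w)\big)=0
\]
for $w(y)\in\Rm^n$ and $\rho(y)\in\Rm$. It has the solution $w=y$, $\rho=1$. Its derivative there with respect to $(\partial_nw,\partial_n\rho)$ is the map
\[
 (a,r)\mapsto\Big(a_n,\ rAe_n+\sum_ka_k\,\partial_kA\,e_n\Big),
\]
which is invertible by \eqref{eq:nonchar}. For small $s>0$, the Cauchy--Kovalevskaya theorem therefore gives a local analytic solution with
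\[
 w=((1+s)y_1,y_2,\dots,y_{n-1},0),\qquad \rho=1\qquad\text{on }\{y_n=0\}.
\]

Put $v=w^{-1}\circ y$ and $\gamma'=Dv^{-1}H\,Dv^{-T}$. The push-forward of $\gamma'$ by $v$ is $\rho A(w)$, which is divergence free. So $(\gamma',v)$ is a competitor. If $\gamma'(x)$ were a multiple of $\gamma(x)$, then $Dw(0)$ would be conformal for the positive definite matrix $H(x)$. All its eigenvalues would then have the same modulus. But two of them are $1+s$ and $1$.
\end{proof}

\noindent\underline{Exceptional cases.}
An exceptional set cannot be avoided in Theorems \ref{thm:random} and \ref{thm:generic}, even when the gradients span everywhere. Take $\gamma=I$ and $u=(x,x_1^2-x_2^2)$. Any volume preserving $v$ with $v_1=x_1$ and $v_2=x_2$ satisfies \eqref{eq:red} and yields a competitor. For $n\ge4$, such a $v$ can differ from the identity only on a compact subset of $X$.

The restriction $n\ge3$ is also needed for rigidity. In the plane, harmonic functions and their conjugates have the same power densities.

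\medskip
\noindent\underline{Open questions.}
Theorem \ref{thm:sharp} shows that $n+1$ is optimal for local determination. It does not decide whether $n$ illuminations, together with their boundary values, determine a generic tensor globally. We have also not optimized the number $K(n)$ of derivatives in Proposition \ref{prop:point}. Its smallest value, and an explicit solution of the corresponding polynomial system, would be useful for numerical reconstructions.

\begin{thebibliography}{99}

\bibitem{A} G.~S. Alberti, \emph{Non-zero constraints in elliptic PDE with random boundary values and applications to hybrid inverse problems}, Inverse Problems \textbf{38} (2022), 124005.

\bibitem{ABD} G.~S. Alberti, G. Bal and M. Di Cristo, \emph{Critical points for elliptic equations with prescribed boundary conditions}, Arch. Ration. Mech. Anal. \textbf{226} (2017), 117--141.

\bibitem{AC} G.~S. Alberti and Y. Capdeboscq, \emph{Combining the Runge approximation and the Whitney embedding theorem in hybrid imaging}, Int. Math. Res. Not. (2022); arXiv:1904.02081.

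\bibitem{All} W.~K. Allard, \emph{An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled}, Proc. Sympos. Pure Math. \textbf{44} (1986), 1--28.

\bibitem{ABCTF} H. Ammari, E. Bonnetier, Y. Capdeboscq, M. Tanter and M. Fink, \emph{Electrical impedance tomography by elastic deformation}, SIAM J. Appl. Math. \textbf{68} (2008), 1557--1573.

\bibitem{BBMT} G. Bal, E. Bonnetier, F. Monard and F. Triki, \emph{Inverse diffusion from knowledge of power densities}, Inverse Probl. Imaging \textbf{7} (2013), 353--375.

\bibitem{BGM} G. Bal, C. Guo and F. Monard, \emph{Linearized internal functionals for anisotropic conductivities}, Inverse Probl. Imaging \textbf{8} (2014), 1--22.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, ``Real Algebraic Geometry'', Springer, 1998.

\bibitem{CFGK} Y. Capdeboscq, J. Fehrenbach, F. de Gournay and O. Kavian, \emph{Imaging by modification: numerical reconstruction of local conductivities from corresponding power density measurements}, SIAM J. Imaging Sci. \textbf{2} (2009), 1003--1030.

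\bibitem{CJLT} L. Chen, Y. Jiang, H. Liu and L. Tao, \emph{Revisiting the borderline between visibility and invisibility in the Calder\'on problem}, arXiv:2612.17170 (2026).

\bibitem{C} A.~V. Chernavskii, \emph{Finite-to-one open mappings of manifolds}, Mat. Sb. \textbf{65} (1964), 357--369.

\bibitem{GT} D. Gilbarg and N.~S. Trudinger, ``Elliptic Partial Differential Equations of Second Order'', 2nd ed., Springer, 1983.

\bibitem{G} M. Gromov, ``Partial Differential Relations'', Springer, 1986.

\bibitem{HHHN} R. Hardt, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof and N. Nadirashvili, \emph{Critical sets of solutions to elliptic equations}, J. Differential Geom. \textbf{51} (1999), 359--373.

\bibitem{MV} O. Martio and J. V\"ais\"al\"a, \emph{Elliptic equations and maps of bounded length distortion}, Math. Ann. \textbf{282} (1988), 423--443.

\bibitem{MB1} F. Monard and G. Bal, \emph{Inverse diffusion problems with redundant internal information}, Inverse Probl. Imaging \textbf{6} (2012), 289--313.

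\bibitem{MB2} F. Monard and G. Bal, \emph{Inverse anisotropic diffusion from power density measurements in two dimensions}, Inverse Problems \textbf{28} (2012), 084001.

\bibitem{MB3} F. Monard and G. Bal, \emph{Inverse anisotropic conductivity from power densities in dimension $n\ge3$}, Comm. Partial Differential Equations \textbf{38} (2013), 1183--1207.

\bibitem{MR} F. Monard and D. Rim, \emph{Imaging of isotropic and anisotropic conductivities from power densities in three dimensions}, Inverse Problems \textbf{34} (2018), 075005.

\bibitem{OAI} OpenAI, \emph{Nonuniqueness for bounded measurable scalar conductivities in three dimensions}, preprint (2026), github.com/openai/math.

\bibitem{R} S. Rickman, ``Quasiregular Mappings'', Springer, 1993.

\bibitem{SU} P. Stefanov and G. Uhlmann, \emph{Linearizing non-linear inverse problems and an application to inverse backscattering}, J. Funct. Anal. \textbf{256} (2009), 2842--2866.

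\bibitem{T} J.-C. Tougeron, ``Id\'eaux de fonctions diff\'erentiables'', Springer, 1972.

\bibitem{V} J. V\"ais\"al\"a, \emph{Discrete open mappings on manifolds}, Ann. Acad. Sci. Fenn. Ser. A I \textbf{392} (1966).

\bibitem{W} R. Wongkew, \emph{Volumes of tubular neighbourhoods of real algebraic varieties}, Pacific J. Math. \textbf{159} (1993), 177--184.

\end{thebibliography}
\end{document}
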